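\documentclass[10pt,journal]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The classification of reducible two-weight cyclic and abelian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all two-weight cyclic codes that are not irreducible. The codes need not be projective, and their length may be divisible by the characteristic. In particular, Vega's conjecture holds in full. The result follows from a classification of the reducible two-weight codes with a transitive abelian group of monomial automorphisms, which also covers all constacyclic codes and all abelian group codes.
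\end{abstract}

\begin{IEEEkeywords}
cyclic code, abelian code, two-weight code, Gauss sum, generalized Bernoulli number
\end{IEEEkeywords}

\section{Introduction}
A linear code is a two-weight code if its nonzero words have exactly two Hamming weights. It is projective if its dual has no word of weight $1$ or $2$. A constacyclic code of length $n$ over $\ef_q$ is an ideal of $\ef_q[x]/(x^n-\lambda)$ with $\lambda\in\ef_q^*$, and the cyclic codes are those with $\lambda=1$. A nonzero constacyclic code is called irreducible or reducible according as its check polynomial is. For the links between two-weight codes, strongly regular graphs and finite geometry, see \cite{ck,del}.

Two-weight irreducible cyclic codes are the subject of a numerical criterion and a conjectural list of Schmidt and White \cite{sw}. This paper deals with all the other two-weight cyclic codes. The following notation is used throughout.
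\begin{quote}
{\it $q$ is a power of the prime $p$. For $k\geq 1$, put $r=q^k=p^m$ and $\D=\frac{r-1}{q-1}$, and choose a generator $\ga$ of $\ef_r^*$. The minimal polynomial of $\ga^a$ over $\ef_q$ is $h_a(x)$. For integers $a_1,a_2$ prime to $\D$, put
\[
v=\gcd(a_1-a_2,q-1),\quad w=1+\tilde a_2(a_1-a_2),
\]
where $\tilde a_2a_2\equiv1\pmod{\D}$.}
\end{quote}
The condition $\gcd(a,\D)=1$ says that $\ga^a$ and $\ef_q^*$ generate $\ef_r^*$, so it forces $\deg h_a=k$.

Wolfmann \cite{wolf} showed that a reducible two-weight \emph{projective} cyclic code of length prime to $q$ is a direct sum of two one-weight irreducible codes of equal dimension. Vega gave the following sufficient conditions for such a sum, projective or not, to have two weights.

\begin{thm}[Vega \cite{vega}]\label{vegathm}
Let $\gcd(a_1a_2,\D)=1$ and $h_{a_1}\ne h_{a_2}$. The cyclic code of length $r-1$ with check polynomial $h_{a_1}h_{a_2}$ is a two-weight code if one of the following holds:

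(V1) $p=2$, $k=2$ and $v=1$;

(V2) $w\equiv p^j\pmod{v\D}$ for some $j\geq0$.
\end{thm}

\vspace{6pt}
Vega conjectured that there are no other two-weight cyclic codes which are direct sums of two one-weight irreducible codes of equal dimension; see \cite[Section IV]{feng}. Feng \cite{feng} treated the projective case, using Wolfmann's theorem, the multipliers of Singer difference sets and an analysis of $p$-adic digits. The non-projective case is recorded as open in \cite{duc}. Shi, Zhang and Sol\'e \cite{szs} dealt with cyclic codes of dimension $2$, including those with a repeated root.

We remove both the projectivity and the condition on the length, and we assume nothing about the irreducible constituents.

\begin{thm}\label{main}
Let $C$ be a reducible cyclic or constacyclic code of any length $n$ over $\ef_q$, with check polynomial $h$. Then $C$ is a two-weight code if and only if one of the following holds for some $k\geq1$:

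(1) $h=h_{a_1}h_{a_2}$, where $h_{a_1}\neq h_{a_2}$, $\gcd(a_1a_2,\D)=1$, and (V1) or (V2) is satisfied;

(2) $h=h_a^2$, where $\gcd(a,\D)=1$;

(3) $q=2$ and $h=(x+1)^3$.

Put $u=(q-1)/v$ in case (1) and $u=p$ in case (2). In these cases the nonzero weights are $W=nq^{k-1}/\D$ and $(1-1/u)W$, the latter occurs $u(r-1)$ times, and $C$ is projective exactly when $n=u\D$. In case (3) the nonzero weights are $n/2$ and $n$.
\end{thm}

\vspace{6pt}
If $\gcd(n,q)=1$, only case (1) can occur. Thus Vega's conjecture is true, and his conditions account for every reducible two-weight cyclic code of length prime to $q$.

Theorem \ref{main} comes from a more general result. Call a nonzero linear code \emph{abelian} if it is invariant under an abelian group $\Gamma$ of monomial transformations which is transitive on the coordinates. Call it reducible if it has a proper nonzero $\Gamma$-invariant subcode. Constacyclic codes are abelian, and so are the ideals of all abelian group algebras, semisimple or not.

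By a \emph{pair} $(A,H)$ we mean a nonzero finite commutative $\ef_q$-algebra $A$ together with a subgroup $H$ of its unit group $A^*$ which contains $\ef_q^*$ and spans $A$. Choose a transversal $R$ of $\ef_q^*$ in $H$, and set
\[
C(A,H)=\{(f(g))_{g\in R}\mid f:A\to\ef_q\text{ is $\ef_q$-linear}\}.
\]
This is a projective code. By Lemma \ref{dict} below, the abelian codes are, up to monomial equivalence, the replications of the codes $C(A,H)$, and the reducible ones are those for which $A$ is not a field.

For a divisor $N$ of $r-1$ and any integer $w$ prime to $N$, let
\[
H_{N,w}=\{(y,z)\in\ef_r^*\times\ef_r^*\mid yz^{-w}\in\langle\ga^N\rangle\}.
\]

\begin{thm}\label{abel}
The pairs $(A,H)$ such that $A$ is not a field and $C(A,H)$ is a two-weight code are, up to isomorphism of $\ef_q$-algebras, exactly the following.

(I) $A=\ef_r\times\ef_r$ and $H=H_{N,w}$, where $N<r-1$, $N\mid (w-1)\D$, and $w$ or $-1$ is a power of $p$ modulo $N$.

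(II) $A=\ef_r[\eps]/(\eps^2)$ and $H=\ef_r^*\cdot(1+U\eps)$, where $U$ is a nonzero additive subgroup of $\ef_r$.

(III) $A$ is a local algebra which is not a field, and $H=A^*$.
\end{thm}

\vspace{6pt}
The sets in this list are of familiar kinds: partial spreads, complements of subspaces (see \cite{ck} for both), and unions of products of semiprimitive cyclotomic classes. What is new is that the list is complete.

The proof has two steps. First, counting differences of elements of $H$ inside the ideals of $A$ determines the algebra. This replaces Wolfmann's theorem. Second, when $A=\ef_r\times\ef_r$, we pass to Gauss sums and Stickelberger's theorem as Feng does, and then conclude from the nonvanishing of generalized Bernoulli numbers. This way of exploiting Stickelberger's theorem is known from work on Fermat curves and on powers of Gauss sums \cite{kr,momi}.

\section{Preliminaries}
This section sets up the correspondence between codes and pairs, and states the classical results that we quote.

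\subsection{Abelian codes, pairs}
Let $C\subseteq\ef_q^n$ be an abelian code with group $\Gamma$. After enlarging $\Gamma$, we may assume that it contains the nonzero scalars. Let $H$ be the group induced by $\Gamma$ on $C$, and let $A$ be the span of $H$ in $\mathrm{End}(C)$. Then $(A,H)$ is a pair. For a constacyclic code with check polynomial $h$, we obtain
\begin{equation}\label{cycpair}
A=\ef_q[x]/(h),\qquad H=\langle x\rangle\,\ef_q^*.
\end{equation}

\begin{lem}\label{dict}
The code $C$ is monomially equivalent to $C(A,H)$ with every coordinate repeated $n(q-1)/|H|$ times. It is reducible if and only if $A$ is not a field. Conversely, the code of any pair is abelian.
\end{lem}
\begin{IEEEproof}
Let $\pi_1,\dots,\pi_n$ be the coordinate functions on $\ef_q^n$. The group $\Gamma$ acts faithfully and transitively on their $n(q-1)$ nonzero multiples. Being abelian, it acts regularly. So $\pi_i=\pi_1\sigma_i$, where $\sigma_1,\dots,\sigma_n$ form a transversal of $\ef_q^*$ in $\Gamma$. The images of the $\sigma_i$ in $H/\ef_q^*$ cover this group evenly.

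The bilinear form $(y,c)\mapsto\pi_1(yc)$ on $A\times C$ is nondegenerate. Indeed, if $\pi_1(\sigma_ic)=0$ for all $i$, then $c=0$. If $\pi_1(yc)=0$ for all $c\in C$, then $\pi_i(yc)=\pi_1(y\sigma_ic)=0$ for all $i$ and $c$, so $y=0$. Hence the maps $f_c(y)=\pi_1(yc)$ identify $C$ with the dual space of $A$. Since $\pi_i(c)=f_c(\sigma_i|_C)$, the first assertion follows. The invariant subcodes are the annihilators of the ideals of $A$, which gives the second. For the third, let $g\in H$ act by $f(y)\mapsto f(gy)$.
\end{IEEEproof}

\subsection{Characters, weights}
Let $(A,H)$ be a pair. For a character $\phi$ of $(A,+)$, write $\phi(H)=\sum_{g\in H}\phi(g)$. Fourier inversion gives
\begin{equation}\label{inv}
|A|\,\one_H(y)=\sum_\phi\phi(H)\phi(-y),\qquad y\in A,
\end{equation}
where $\one_H$ is the indicator function of $H$.

Fix a nonprincipal additive character $\psi$ of $\ef_q$. Each $\phi$ equals $\psi\circ f$ for a unique linear form $f$. Summing over the cosets of $\ef_q^*$ in $H$, we get
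\begin{equation}\label{wt}
\phi(H)=|H|-q\cdot\mathrm{wt}\big((f(g))_{g\in R}\big).
\end{equation}
We call the numbers $\phi(H)$, with $\phi$ nonprincipal, the \emph{values} of the pair. By \eqref{wt} they are integers smaller than $|H|$, and they correspond bijectively to the nonzero weights of $C(A,H)$.

\begin{lem}\label{onewt}
If a pair has only one value, then $A$ is a field, $H=A^*$, and the value is $-1$.
\end{lem}
\begin{IEEEproof}
By \eqref{inv}, $\one_H$ is constant on $A\setminus\{0\}$. Hence $H=A\setminus\{0\}$.
\end{IEEEproof}

For a proper ideal $I$ of $A$, let $H_I$ be the image of $H$ in $A/I$, and put
\[
K_I=|H\cap(1+I)|.
\]
Then $(A/I,H_I)$ is a pair and the map $H\to H_I$ is $K_I$-to-one. So every value of $(A/I,H_I)$, multiplied by $K_I$, is a value of $(A,H)$.

\subsection{Gauss sums}
Let $\Psi$ be the canonical additive character of $\ef_r$. For a character $\chi$ of $\ef_r^*$, put $G(\chi)=\sum_{y\ne0}\chi(y)\Psi(y)$. The principal character $\chi_0$ has $G(\chi_0)=-1$, and all other Gauss sums have modulus $\sqrt r$. Moreover,
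\[
G(\chi^p)=G(\chi),\qquad G(\chi^{-1})=\chi(-1)\overline{G(\chi)}.
\]
If $\chi$ has order $d>2$ and $-1$ is a power of $p$ modulo $d$, then $G(\chi)=\pm\sqrt r$, with a sign depending only on $r$ and $d$ \cite[Theorem 11.6.3]{bew}. We refer to this as the semiprimitive evaluation.

\subsection{Stickelberger's theorem, Bernoulli numbers}
Write $\{\rho\}$ for the fractional part of a rational number $\rho$, and put
\[
s(\rho)=\sum_{i=0}^{m-1}\{p^i\rho\}.
\]
Stickelberger's theorem \cite[Section 6.2]{wash} provides a generator $\varphi$ of the character group of $\ef_r^*$, and a prime $\mathfrak P$ above $p$ in the field of $p(r-1)$-th roots of unity, such that
\begin{equation}\label{stick}
\mathrm{ord}_{\mathfrak P}\,G(\varphi^{-a})=(p-1)\,s\Big(\frac a{r-1}\Big)\quad\text{for all }a\in\zZ.
\end{equation}

If $\omega$ is a primitive Dirichlet character of conductor $d$ which is odd, that is, $\omega(-1)=-1$, then
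\begin{equation}\label{bern}
B_{1,\omega}=\sum_{t\in\zZ_d^*}\omega(t)\{t/d\}\neq0.
\end{equation}
This is equivalent to $L(1,\overline\omega)\ne0$; see \cite[Chapter 4]{wash}.

\section{Proof of the main results}
We prove Theorem \ref{abel} first. In Lemmas \ref{count}--\ref{local}, $(A,H)$ is a pair with exactly two values $\theta>\tau$, and $A$ is not a field. Put
\[
\kappa=|H|,\qquad \mu=\kappa+\theta\tau,
\]
and let $\nu(y)$ be the number of $(g,g')\in H\times H$ with $g-g'=y$. Parts (a) and (b) of the first lemma go back to Delsarte \cite{del}.

\begin{lem}\label{count}
(a) We have $\mu>0$, and $\nu(y)=\mu$ for all $y\notin H\cup\{0\}$.

(b) The difference $\theta-\tau$ is a power of $p$.

(c) For every proper ideal $I$ of $A$,
\begin{equation}\label{key}
\kappa\,(K_I-1)=\mu\,(|I|-1).
\end{equation}

(d) We have $\mu\le\kappa$ and $\theta\geq0$.
\end{lem}
\begin{IEEEproof}
(a) The function $\nu-(\theta+\tau)\one_H+\theta\tau\one_{\{0\}}$ has Fourier transform $(\phi(H)-\theta)(\phi(H)-\tau)$. This vanishes at nonprincipal $\phi$ and is positive at the principal character. So the function is a positive constant, and its value at $0$ is $\mu$.

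(b) For $y\neq0$, formula \eqref{inv} can be written as
\[
|A|\,\one_H(y)=\kappa-\tau+(\theta-\tau)\sum_{\phi(H)=\theta}\phi(-y).
\]
Apply this to $y=1$ and to a nonzero nonunit $y$, and subtract. We find that $|A|/(\theta-\tau)$ is an algebraic integer, so $\theta-\tau$ divides $|A|$.

(c) Since $g-g'\in I$ if and only if $g/g'\in1+I$, we have $\sum_{y\in I}\nu(y)=\kappa K_I$. As $I$ contains no unit, (a) shows that this sum also equals $\kappa+\mu(|I|-1)$.

(d) Take $I\ne0$ in (c). From $K_I\le|I|$ we get $\mu\le\kappa$. Hence $\theta\tau\le0$, and so $\theta\geq 0$.
\end{IEEEproof}

\begin{lem}\label{nonlocal}
Suppose that $A$ is not local. Then $(A,H)$ is isomorphic to $(\ef_r\times\ef_r,H_{N,w})$ for some $r,N,w$ with $N<r-1$ and $N\mid(w-1)\D$. Its values are $r-u$ and $-u$, where $u=(r-1)/N$.
\end{lem}
\begin{IEEEproof}
Write $A=A_1\times A_2$ with both factors nonzero, and let $I=A_1\times0$, so that $A/I=A_2$.

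Assume that $(A_2,H_I)$ has two values. Then $K_I$ divides both $\theta$ and $\tau$, so $H\cap(1+I)$ is a $p$-group by Lemma \ref{count}(b). In characteristic $p$, if $g$ has $p$-power order then $g-1$ is nilpotent. Hence $K_I=K_J$, where $J$ is the ideal of nilpotent elements of $I$. Now \eqref{key} gives $I=J$, which is absurd because $(1,0)\in I$.

So $(A_2,H_I)$ has one value. By Lemma \ref{onewt}, $A_2$ is a field, $H$ projects onto $A_2^*$, and $-K_I$ is a value of $(A,H)$. Since $\theta\geq0$, we have $K_I=u$, where $u:=-\tau$. The same argument applies with the two factors interchanged. Therefore
\[
\kappa=u(|A_1|-1)=u(|A_2|-1),
\]
and we may take $A_1=A_2=\ef_r$. Equation \eqref{key} gives $\mu=u(u-1)$. Hence $u>1$ and $\theta=(\kappa-\mu)/u=r-u$.

The group $H\cap(\ef_r^*\times1)$ has order $u$, so it is $\langle\ga^N\rangle\times1$ with $N=(r-1)/u$. Together with any element of $H$ of the form $(\ga^w,\ga)$, it generates $H$. The first projection of $H$ is onto, so $\gcd(w,N)=1$ and $H=H_{N,w}$. Finally, $(\ga^\D,\ga^\D)\in H$ means that $N\mid(w-1)\D$.
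\end{IEEEproof}

\begin{lem}\label{local}
If $A$ is local, then $(A,H)$ is of type (II) or (III).
\end{lem}
\begin{IEEEproof}
Let $M\neq0$ be the maximal ideal, with $A/M\cong\ef_r$.

Suppose first that $\mu=\kappa$. By Lemma \ref{count}(a), $H+y=H$ for every $y\notin H$. This fails for $y\in H$, because $-y\in H$ and $0\notin H$. So $A\setminus H$ is the stabilizer of $H$ in $(A,+)$. It is invariant under multiplication by $H$, and $H$ generates $A$ additively. Hence $A\setminus H$ is a proper ideal. It contains no unit, and so $H=A^*$.

Now suppose that $\mu<\kappa$. Let $I$ be any nonzero ideal contained in $M$. Then $1+I$ is a $p$-group, so $K_I=p^i$ and $|I|=p^j$ for some $i,j$. By \eqref{key} we have $0<i<j$ and
\[
1-\frac\mu\kappa=\frac{p^j-p^i}{p^j-1}.
\]
The $p$-adic valuation of this number is $i$. Thus $K_I$ does not depend on $I$, and by \eqref{key} neither does $|I|$. It follows that $M$ is a minimal ideal. As $M$ is nilpotent, we get $M^2=0$ and $|M|=r$. The $\ef_q$-algebra endomorphism $y\mapsto y^r$ has kernel $M$, so its image is a copy of $\ef_r$ complementary to $M$. Hence $A\cong\ef_r[\eps]/(\eps^2)$.

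The factors of $A^*=\ef_r^*\times(1+M)$ have coprime orders. So $H=T\times(1+U\eps)$, where $T$ is a subgroup of $\ef_r^*$, say of index $N$, and $U$ is an additive subgroup of $\ef_r$ of order $u=K_M\geq2$. It remains to show that $N=1$. Lemma \ref{count}(a) gives
\[
\mu(r^2-1-\kappa)\le\sum_{y\neq0}\nu(y)=\kappa(\kappa-1).
\]
Here $\kappa=u(r-1)/N$ and $\mu/\kappa=(u-1)/(r-1)$. Dividing by $\kappa$, we obtain
\[
(u-1)\Big(r+1-\frac uN\Big)\le\frac{u(r-1)}N-1,
\]
that is, $N(ur+u-r)\le u(r+u-2)$. If $N\geq2$, this implies $r(u-2)\le u(u-4)$, which is false for $2\le u\le r$.
\end{IEEEproof}

\vspace{6pt}
We still have to decide which groups $H_{N,w}$ give two weights. In the next lemma the hypothesis covers characters of every order dividing $N$. This lets us test each Dirichlet character at its own conductor, where \eqref{bern} applies.

\begin{lem}\label{mult}
Let $N\mid r-1$ and $\gcd(w,N)=1$. The following are equivalent:

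(a) $G(\chi)/G(\chi^w)$ is a root of unity whenever $\chi^N=\chi_0$;

(b) $w$ or $-1$ is a power of $p$ modulo $N$;

(c) $G(\chi)=G(\chi^w)$ whenever $\chi^N=\chi_0$.
\end{lem}
\begin{IEEEproof}
Assume (a). By \eqref{stick},
\begin{equation}\label{sw}
s(wt/d)=s(t/d)\quad\text{for all }d\mid N,\ t\in\zZ.
\end{equation}
Let $P$ be the subgroup of $\zZ_N^*$ generated by $p$, and suppose that $-1\notin P$. Take any odd character of $\zZ_N^*/P$. Let $\omega$ be the primitive character inducing it, of conductor $d\mid N$. Since $\omega(p)=1$,
\[
\sum_{t\in\zZ_d^*}\omega(t)s(t/d)=\sum_{i=0}^{m-1}\sum_{t\in\zZ_d^*}\omega(t)\{p^it/d\}=mB_{1,\omega},
\]
and this is nonzero by \eqref{bern}. Substituting $wt$ for $t$ on the left and using \eqref{sw}, we see that the sum equals $\omega(w)$ times itself. Hence $\omega(w)=1$.

Odd characters of $\zZ_N^*/P$ exist because $-1\notin P$, and so every even character is a quotient of two odd ones. Thus all characters of $\zZ_N^*/P$ are trivial at $w$, and $w\in P$. This proves (b).

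Assume (b). If $w$ is a power of $p$ modulo $N$, then (c) follows from $G(\chi^p)=G(\chi)$. Suppose that $-1$ is a power of $p$ modulo $N$. The characters $\chi$ and $\chi^w$ have the same order $d\mid N$. They coincide if $d\le2$, and otherwise the semiprimitive evaluation gives (c). Clearly (c) implies (a).
\end{IEEEproof}

\begin{lem}\label{crit}
A pair of the form $(\ef_r\times\ef_r,H_{N,w})$ has exactly two values if and only if $w$ or $-1$ is a power of $p$ modulo $N$.
\end{lem}
\begin{IEEEproof}
Put $u=(r-1)/N$. The values are the sums
\[
S(\alpha,\beta)=\sum_{(y,z)\in H_{N,w}}\Psi(\alpha y+\beta z),\qquad(\alpha,\beta)\ne(0,0).
\]
Both projections of $H_{N,w}$ are $u$-to-one maps onto $\ef_r^*$. So $S(\alpha,\beta)=-u$ if $\alpha\beta=0$.

For $\alpha\beta\neq0$ we expand in Gauss sums, as in \cite{feng}. Let $X$ be the character group of $Q=\ef_r^*/\langle\ga^N\rangle$, and put
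\[
\eta_\chi=\frac{G(\chi)}{G(\chi^w)},\qquad E(\zeta)=\frac1N\sum_{\chi\in X}\eta_\chi\chi(\zeta)\quad(\zeta\in Q).
\]
Then $\eta_\chi=\sum_{\zeta\in Q}E(\zeta)\chi^{-1}(\zeta)$, and in particular $\sum_\zeta E(\zeta)=1$. The indicator function of $H_{N,w}$ on $\ef_r^*\times\ef_r^*$ is $N^{-1}\sum_{\chi\in X}\chi(yz^{-w})$. Writing $\zeta$ for the class of $\alpha^{-1}(-\beta)^w$, we find
\begin{align*}
S(\alpha,\beta)&=\frac1N\sum_{\chi\in X}G(\chi)G(\chi^{-w})\chi(\alpha^{-1}\beta^w)\\
&=\frac1N\sum_{\chi\in X}G(\chi)\overline{G(\chi^{w})}\chi(\zeta)\\
&=\frac1N\Big(1+r\sum_{\chi\ne\chi_0}\eta_\chi\chi(\zeta)\Big)=rE(\zeta)-u.
\end{align*}
Every $\zeta\in Q$ arises in this way.

Suppose that there are two values. By Lemma \ref{nonlocal} they are $r-u$ and $-u$, so $E$ takes values in $\{0,1\}$. Since its sum is $1$, it is the indicator function of a single $\zeta_0\in Q$. Then each $\eta_\chi=\chi^{-1}(\zeta_0)$ is a root of unity, and Lemma \ref{mult} applies.

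Conversely, if $w$ or $-1$ is a power of $p$ modulo $N$, then all $\eta_\chi$ equal $1$ by Lemma \ref{mult}. So $E$ takes values in $\{0,1\}$, and each value of the pair is $r-u$ or $-u$. Both occur, by Lemma \ref{onewt}.
\end{IEEEproof}

\vspace{6pt}
\noindent{\bf Proof of Theorem \ref{abel}:}
Lemmas \ref{nonlocal}, \ref{local} and \ref{crit} show that every pair in question is on the list. We check that each entry is a pair with two values.

In type (I), $H$ contains $\ef_q^*$ because $N\mid(w-1)\D$. The span of $H$ contains the nonzero element $(\ga^N-1,0)$ and its multiples by $H$, hence all of $\ef_r\times0$. It also projects onto the second factor, so it is $A$. Now apply Lemma \ref{crit}.

In type (II), $H\cup\{0\}$ is a union of $u=|U|\geq2$ one-dimensional $\ef_r$-subspaces of $A$, one of which is $\ef_r$. Any two of them have sum $A$, so a nonprincipal character is trivial on at most one. Each value is therefore $r-u$ or $-u$, and both occur by Lemma \ref{onewt}.

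In type (III), $H$ is the complement of the maximal ideal $M$. It spans $A$, and the values are $0$ and $-|M|$. \hfill$\Box$

\vspace{6pt}
In types (I) and (II) we have $|H|=u(r-1)$. So $C(A,H)$ has length $u\D$, and by \eqref{wt} its nonzero weights are
\begin{equation}\label{weights}
(u-1)q^{k-1}\quad\text{and}\quad uq^{k-1}.
\end{equation}
Taking $y=0$ in \eqref{inv} shows that the first occurs $u(r-1)$ times.

\vspace{6pt}
\noindent{\bf Proof of Theorem \ref{main}:}
Let $(A,H)$ be the pair \eqref{cycpair}. Suppose first that $h$ has at least two distinct irreducible factors, so that $A$ is not local. By Lemma \ref{nonlocal}, $C$ can have two weights only if $A\cong\ef_r\times\ef_r$ and $H$ projects onto both copies of $\ef_r^*$. This means that $h=h_{a_1}h_{a_2}$ with distinct factors and $\gcd(a_1a_2,\D)=1$.

Take any such expression for $h$. Identify $x$ with $(\ga^{a_1},\ga^{a_2})$, and put $N=v\D$. We have $w\equiv1\pmod v$ and
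\[
a_1-wa_2=(a_1-a_2)(1-\tilde a_2a_2)\equiv0\pmod N.
\]
Hence $w$ is prime to both $v$ and $\D$, and $H_{N,w}$ contains $x$ and $\ef_q^*$. Moreover, $x^i\in\ef_q^*$ if and only if $\D\mid i$ and $r-1\mid i(a_1-a_2)$, that is, if and only if $(r-1)/v$ divides $i$. So $|H|=(q-1)(r-1)/v=|H_{N,w}|$, and therefore
\[
H=H_{v\D,w}.
\]
By Lemma \ref{crit}, $C$ has two weights if and only if (V2) holds or $-1$ is a power of $p$ modulo $N$.

Under (V1) we have $N=q+1$, so $-1$ is such a power. Conversely, let $j\geq1$ be least with $p^j\equiv-1\pmod N$. If $k=1$, then $N=v$ and $w\equiv1\pmod N$, so (V2) holds. If $k\geq2$, then $N>2$ and $p$ has order $2j$ modulo $N$. Thus $2j\mid m$, and
\[
q^{k-1}+1\le\D\le v\D\le p^j+1\le q^{k/2}+1.
\]
This forces $k=2$ and $v=1$. If $q$ were odd, then $\D$ would be even, $a_1$ and $a_2$ would be odd, and $v$ would be even. So $p=2$, and (V1) holds. This gives case (1), and shows that its condition does not depend on the choice of $a_1,a_2$.

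Now let $h=h_a^\ell$ with $\ell\geq2$ and $\deg h_a=k$. Then $A$ is local, with maximal ideal $M$ and residue field $\ef_r$.

If $\ell=2$, then $x\mapsto\ga^a(1+\eps)$ defines an isomorphism from $A$ to $\ef_r[\eps]/(\eps^2)$, because $\ga^a$ is a nonzero simple root of $h_a$. The orders of $\ga^a$ and $1+\eps$ are coprime, so
\[
H=\langle\ga^a,\ga^\D\rangle\times(1+\ef_p\eps).
\]
In types (II) and (III), $H$ maps onto the multiplicative group of the residue field. So $\gcd(a,\D)=1$ is necessary for two weights. When it holds, the pair is of type (II) with $u=p$. This gives case (2).

If $\ell\geq3$, then $M^2\neq0$, so $C$ has two weights if and only if $H=A^*$. Suppose that $H=A^*$. The $p$-group $1+M$, of order $r^{\ell-1}$, embeds in $H/\ef_q^*$ and is therefore cyclic. Its exponent divides $p^i$, where $p^{i-1}<\ell\le p^i$. Hence $r^{\ell-1}\le p^i$, and so $p^{\ell-2}\le p^{i-1}<\ell$. This forces $p=2$ and $\ell=3$, and then $i=2$ and $r=2$. Thus $q=2$ and $h=(x+1)^3$. Conversely, $x$ generates the four units of $\ef_2[x]/((x+1)^3)$, and the code of this pair has length $4$ and nonzero weights $2$ and $4$. This gives case (3).

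The assertions on weights and projectivity now follow from \eqref{weights} and Lemma \ref{dict}. \hfill$\Box$

\vspace{6pt}
\noindent{\it Remark:} Condition (V1) is needed even for projective codes, although it is omitted from Theorem 2 of the arXiv version of \cite{feng}. (For $k=2$ the Singer difference set is trivial, and every unit is a multiplier.) For instance, $q=16$, $k=2$, $a_1=3$, $a_2=1$ give a projective $[255,4]$ cyclic code with nonzero weights $224$ and $240$. Here $w=3$ is not a power of $2$ modulo $v\D=17$.

\vspace{6pt}
Feng \cite[Section IV]{feng} also asked which members of the following family have two weights. The weights in the case $\gcd(k,de)=1$ were computed in \cite{ma}.

\begin{cor}\label{family}
Let $d\geq1$, $e>1$, $de\mid q-1$ and $D=(r-1)/e$. A cyclic code with check polynomial $h_dh_{d+D}$ is a two-weight code if and only if $\gcd(k,de)=1$.
\end{cor}
\begin{IEEEproof}
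For $0<i<k$ we have $0<d(q^i-1)<d\D\le D<r-1$. So $\deg h_d=k$ and $h_d\ne h_{d+D}$. By Theorem \ref{main}, the condition $\gcd(d,\D)=1$ is necessary, and we assume it. Since $\D\mid D$, we may take $a_1=d+D$ and $a_2=d$. With $g=\gcd(e,\D)$, we obtain
\[
v=g(q-1)/e,\qquad v\D=gD,\qquad w=1+\tilde a_2D.
\]
If $g=1$, then (V2) holds. If $g>1$, then $k\geq2$, (V1) fails, and $w\not\equiv1\pmod{v\D}$. As $\D>\sqrt r$, the order of $p$ modulo $\D$ is $m$. So $p^j\equiv w\equiv1\pmod\D$ would force $p^j\equiv1\pmod{v\D}$, and (V2) fails too. The criterion is thus $\gcd(de,\D)=1$. It remains to note that $\D\equiv k\pmod{q-1}$.
\end{IEEEproof}

\vspace{6pt}
\noindent{\it Remark:} This corrects \cite[Theorem 1.1]{duc}, which asserts that these codes never have two weights. For a direct check, take $q=k=3$, $d=1$, $e=2$ and $n=26$, so that $\ga^{d+D}=-\ga$. The even and the odd coordinates carry two independent $[13,3,9]$ simplex codes, and the nonzero weights are $9$ and $18$.

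\section{Conclusion}
We have listed all reducible two-weight codes with a transitive abelian monomial group, over every finite field and in every length. The cyclic ones are Vega's codes and their replications, the codes whose check polynomial is the square of that of a one-weight irreducible code, and the replications of the binary $[4,3,2]$ code. In particular, Vega's conjecture holds without any projectivity assumption.

We have not settled the irreducible case. There $A$ is a field and $H$ is cyclic, so $(A,H)$ is also the pair of an irreducible cyclic code. Hence the conjecture of Schmidt and White \cite{sw} is all that remains for an explicit list of all two-weight abelian codes.

\end{document}
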